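\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\hT}{\widehat T}
\newcommand{\hS}{\widehat S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Nonsingular Rank-One Transformations]{Nonsingular rank-one transformations satisfy the Weak Closure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the centralizer of every nonsingular rank-one transformation, and in particular of every infinite measure-preserving one, is the weak closure of its powers. The centralizer is therefore trivial if and only if the transformation is not rigid. We show that invertibility of a commuting map is automatic in the measure-preserving case, but not in general. We also determine which non-rigid measure-preserving rank-one transformations with bounded cuts are isomorphic to their inverse.
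\end{abstract}

\maketitle

\section{Introduction}

An ergodic transformation commutes with its powers and with their weak limits, and it is an old problem to decide when it commutes with anything else. The mixing transformations of Ornstein \cite{Or72} commute with nothing but their powers, and del Junco \cite{dJ78} proved the same for Chac\'on's transformation. These examples have rank one. King's Weak Closure Theorem \cite{Ki86} covers all of them: on a space of finite measure, the centralizer of a measure-preserving rank-one transformation is the weak closure of its powers. Ryzhikov \cite{Ry92} gave a proof by joinings, which Janvresse, de la Rue and Ryzhikov \cite{JRR12} adapted to flows. The theorem fails for $\Z^2$-actions \cite{DoKw02}.

Without a finite invariant measure, the centralizer has been computed for particular classes. Aaronson and Nadkarni \cite{AaNa87} and Rudolph and Silva \cite{RuSi89} gave examples where it is trivial. In infinite measure, triviality was proved by Ryzhikov and Thouvenot \cite{RyTh15} for rank-one transformations of zero type, and by Janvresse, Roy and de la Rue \cite{JRR18} for the infinite Chac\'on transformation. Gaebler, Kastner, Silva, Xu and Zhou \cite{GKSXZ}, extending the method of Gao and Hill \cite{GaHi16}, proved it for partially bounded transformations. They also recorded the Weak Closure Theorem in infinite measure as an open problem. We know of two results in this direction that apply to all infinite rank-one transformations. Every element of the centralizer preserves the measure \cite{BSSSW15}, and every ergodic self-joining is a \emph{part} of a weak limit of off-diagonal measures \cite{Ry19}.

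In this paper we prove the Weak Closure Theorem for all nonsingular rank-one transformations. There is no restriction on the cuts or the spacers, and no invariant measure is assumed. It follows that the centralizer is trivial exactly when the transformation is not rigid. This contains the main theorem of \cite{GKSXZ}, and it shows that the bound on differences of spacers imposed there is unnecessary, a point left open in \cite[Remark~3.5]{GKSXZ}.

Two ideas in our proof come from the joining proof in \cite{Ry92,JRR12}. One is to split the graph of the commuting transformation $S$ along the diagonals of a column. The other is to take an extremal diagonal and use $S$ to enlarge the set on which it approximates $S$. That proof measures a diagonal by the fraction of the height that it occupies, which in our setting says nothing about its mass. We use instead an $L^1$ inequality for a single column that treats all diagonals alike. Each diagonal carries an unknown Radon--Nikodym factor, and we show that the factor of the extremal diagonal is close to $1$.

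We also consider the isomorphism of a transformation with its inverse. This is equivalent to the eventual symmetry of the spacers for canonically bounded transformations (Hill \cite{Hi16}), for non-rigid transformations with bounded cuts and bounded spacers (Danilenko \cite{Da19}), and for partially bounded transformations \cite{GKSXZ}. We prove this criterion for all non-rigid measure-preserving rank-one transformations with bounded cuts, in finite or infinite measure and with arbitrary spacers.

Section~\ref{S:rank1} gives the definitions. Section~\ref{S:ex} describes a class of non-rigid examples. Section~\ref{S:prelim} contains the inequality for a column, and in Theorem~\ref{thmMain} we deduce the Weak Closure Theorem. In Section~\ref{S:noninv} we show that the invertibility of $S$ can be dropped from the hypotheses in the measure-preserving case, and we construct a nonsingular example where it cannot. Section~\ref{S:isoinv} treats the isomorphism with the inverse.

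\section{Rank-One Systems and Column Averages}\label{S:rank1}

\subsection{Notations}
Throughout, $(X,\mathcal B,\mu)$ is a standard nonatomic $\sigma$-finite measure space, null sets are ignored, and $\|\cdot\|$ is the norm of $L^1=L^1(\mu)$. A measurable map $R\colon X\to X$ is \emph{nonsingular} if $\mu\circ R^{-1}$ and $\mu$ have the same null sets. A \emph{transformation} is an invertible nonsingular map. The \emph{centralizer} $C(T)$ is the group of all transformations that commute with $T$. It is \emph{trivial} if it consists of the powers of $T$.

A transformation $R$ induces a positive isometry $\widehat R$ of $L^1$, defined by $\int_{RA}\widehat Rf\,d\mu=\int_Af\,d\mu$. The map $R\mapsto\widehat R$ is a homomorphism, and
\[\widehat R(1_Af)=1_{RA}\widehat Rf.\]
In the \emph{weak topology}, $R_n\to R$ means that $\|\widehat R_nf-\widehat Rf\|\to0$ for all $f\in L^1$. The transformations form a Polish group in this topology; see \cite{DaSi}. For measure-preserving transformations, the convergence says that $\mu(R_nA\triangle RA)\to0$ whenever $\mu(A)<\infty$.

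We write $\N=\{0,1,2,\dots\}$. When it indexes levels or integers, $[a,b)$ denotes an interval of $\Z$.

\subsection{Rank-One Transformations}
A \emph{column} of height $h$ for $T$ is a sequence of disjoint sets $L_j=T^jL_0$, $0\le j<h$, of finite positive measure, such that $d(\mu\circ T)/d\mu$ is constant on each of $L_0,\dots,L_{h-2}$. The $L_j$ are its \emph{levels} and $L_0$ is its \emph{base}. We use the same letter $C$ for a column and for the union of its levels. Whenever $j$ and $j+k$ lie in $[0,h)$,
\begin{equation}\label{E:prop}
\frac{\mu(T^kA)}{\mu(L_{j+k})}=\frac{\mu(A)}{\mu(L_j)}\qquad\text{for all measurable }A\subset L_j.
\end{equation}

\begin{defn}\label{defRank}
A transformation $T$ is \emph{rank-one} if it has columns $C_n$ such that every set $A$ of finite measure satisfies $\mu(A\triangle A_n)\to0$ for some unions $A_n$ of levels of $C_n$.
\end{defn}

Rank-one transformations are ergodic. If $T$ preserves $\mu$, the condition on the derivative is vacuous, and this is the usual definition in finite or infinite measure.

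\subsection{Cutting and Stacking}\label{SS:cut}
The standard construction starts from a column $C_0$ of intervals. At stage $n$ it uses an integer $r_n\ge2$, a strictly positive probability vector $p_n$ of length $r_n$, and spacer numbers $s_n(0),\dots,s_n(r_n-1)\in\N$. The column $C_n$, of height $h_n$, is cut into $r_n$ subcolumns in the proportions $p_n$. Then $s_n(i)$ new intervals are placed on the $i$th subcolumn, and the subcolumns are stacked in order to form $C_{n+1}$. Each level is mapped affinely onto the next. Provided that $\prod_n\max p_n=0$, this defines a rank-one transformation of $X=\bigcup_nC_n$. The construction is \emph{measure-preserving} if all levels of each column have the same length, so that each $p_n$ is uniform. We write $B_n$ for the base of $C_n$.

The copies of $C_n$ in $C_{n+1}$ begin at the levels indexed by
\[P_n=\Big\{\sum_{l<i}(h_n+s_n(l)):0\le i<r_n\Big\},\]
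and we regard $p_n$ as a measure on $P_n$. For $x\in C_n$, let $j_n(x)$ be the index of the level containing $x$, and call $d_n(x)=j_{n+1}(x)-j_n(x)\in P_n$ the $n$th \emph{digit} of $x$. We identify $x\in C_m$ with its coordinates $(j_m,d_m,d_{m+1},\dots)$. On each level of $C_m$, with normalized measure, the digits $d_m,d_{m+1},\dots$ are independent with laws $p_m,p_{m+1},\dots$.

\subsection{Column Averages}
For a column $C$ with levels $L_j$, put
\[Ef=\sum_{j=0}^{h-1}\Big(\int_{L_j}f\,d\mu\Big)\frac{1_{L_j}}{\mu(L_j)}.\]
This is a linear contraction of $L^1$ that fixes the indicator of every union of levels. Hence the operators $E_n$ of the columns in Definition~\ref{defRank} satisfy
\begin{equation}\label{E:approx}
\|f-E_nf\|\to0\qquad\text{for all }f\in L^1.
\end{equation}

\section{Examples}\label{S:ex}

\begin{defn}
An ergodic transformation $T$ is \emph{rigid} if $T^{k_n}\to\Id$ for some sequence of nonzero integers $k_n$.
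\end{defn}

No nonzero power of $T$ is the identity, so we may always take $k_n\to+\infty$.

A measure-preserving construction with $s_n(r_n-1)=0$ for all $n$ is \emph{partially bounded} \cite{GKSXZ} if there are constants $\mathfrak R$ and $\mathfrak S$ such that, for all large $n$ and all $i,i'<r_n-1$,
\begin{equation}\label{E:pb}
r_n<\mathfrak R,\qquad |s_n(i)-s_n(i')|<\mathfrak S,\qquad s_n(i)\ge h_n.
\end{equation}
Much less is needed to exclude rigidity. The next proposition applies with $\eta=1/\mathfrak R$ and $\theta=1$ as soon as the first and third of these conditions hold.

\begin{prop}\label{propNonrigid}
Let $T$ be a nonsingular transformation obtained by cutting and stacking, with $s_n(r_n-1)=0$ for all $n$. Suppose there are $\eta,\theta>0$ such that, for all large $n$,
\[\min p_n\ge\eta\qquad\text{and}\qquad\max_is_n(i)\ge\theta h_n.\]
Then $T$ is not rigid.
\end{prop}

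\begin{proof}
Fix $\ell\in\N$ with $2^{-\ell}\le\theta$. Given a large integer $k$, let $n$ be least with $\theta h_n\ge k$, and put $m=n-1-\ell$. The heights at least double at each stage, so $h_m\le\theta h_{n-1}<k$. Choose $i$ with $s_n(i)\ge k$.

Consider the points of $B_0$ that lie in the last subcolumn at the stages $m,\dots,n-1$ and in the $i$th subcolumn at stage $n$. They form a set of measure at least $\eta^{\ell+2}\mu(B_0)$. They lie in the top $h_m$ levels of $C_n$, so $T^k$ sends them into the spacers added at stage $n$, which are disjoint from $B_0$. Therefore
\[\|\hT^k1_{B_0}-1_{B_0}\|\ge\int_{X\setminus B_0}\hT^k1_{B_0}\,d\mu=\mu(B_0\setminus T^{-k}B_0)\ge\eta^{\ell+2}\mu(B_0)\]
for all large $k$.
\end{proof}

Further non-rigid examples are the infinite rank-one transformations that Drillick et al.\ \cite{DEJLMS} attach to badly approximable numbers.

\section{Preliminaries}\label{S:prelim}

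In this section $S$ and $T$ are commuting transformations, and $C$ is one column for $T$, with levels $L_0,\dots,L_{h-1}$ and averaging operator $E$. For $|k|<h$ put
\[I_k=[0,h)\cap[-k,h-k),\qquad Y_k=\bigcup_{j\in I_k}L_j,\qquad \Omega_k=\bigcup_{j\in I_k}(L_j\cap S^{-1}L_{j+k}).\]
Thus $Y_k$ is the column with $|k|$ levels removed from one end, and $T^kY_k=Y_{-k}$. The set $\Omega_k$ consists of the points of $C$ that $S$ moves up by $k$ levels. These sets partition $C\cap S^{-1}C$.

Since $S$ commutes with $T$, the sets $L_j\cap S^{-1}L_{j+k}$, $j\in I_k$, are images of one another under powers of $T$. So are the sets $SL_j\cap L_{j+k}$. By \eqref{E:prop}, the numbers
\[a_k=\frac{\mu(L_j\cap S^{-1}L_{j+k})}{\mu(L_j)},\qquad b_k=\frac{\mu(SL_j\cap L_{j+k})}{\mu(L_{j+k})}\]
do not depend on $j\in I_k$. Adding up these proportions on each level gives
\begin{equation}\label{E:sum}
\sum_ka_k1_{Y_k}\le1,\qquad\sum_kb_k1_{Y_{-k}}\le1.
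\end{equation}

The following inequality says that, on average over $k$, the operator $\hT^k$ is close to a multiple of $\hS$ on $Y_{-k}$.

\begin{prop}\label{propKey}
For every $f\in L^1$,
\[\sum_{|k|<h}\big\|1_{Y_{-k}}(a_k\hT^kf-b_k\hS f)\big\|\le2\|f-Ef\|+2\|\hS f-E\hS f\|.\]
\end{prop}

\begin{proof}
Put $u=Ef$ and $v=E\hS f$. For $j\in I_k$, the part of $S\Omega_k$ in $L_{j+k}$ is $SL_j\cap L_{j+k}$. Since $u$ is constant on levels, \eqref{E:prop} gives
\[\int_{SL_j\cap L_{j+k}}\hS u\,d\mu=\int_{L_j\cap S^{-1}L_{j+k}}u\,d\mu=a_k\int_{L_j}u\,d\mu=a_k\int_{L_{j+k}}\hT^ku\,d\mu.\]
The function $\hT^ku$ is constant on each level of $Y_{-k}$, and $S\Omega_k\subset Y_{-k}$. Hence
\[E(1_{S\Omega_k}\hS u)=a_k1_{Y_{-k}}\hT^ku.\]
Since $v$ is constant on levels, we also have $E(1_{S\Omega_k}v)=b_k1_{Y_{-k}}v$. Now $E$ is a contraction and the sets $S\Omega_k$ are disjoint, so
\begin{align*}
\sum_k\big\|1_{Y_{-k}}(a_k\hT^ku-b_kv)\big\|&\le\sum_k\|1_{S\Omega_k}(\hS u-v)\|\\
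&\le\|\hS u-v\|\le\|f-u\|+\|\hS f-v\|.
\end{align*}
Replacing $u$ by $f$ and $v$ by $\hS f$ on the left increases the sum by at most
\[\sum_ka_k\|1_{Y_k}(f-u)\|+\sum_kb_k\|1_{Y_{-k}}(\hS f-v)\|.\]
By \eqref{E:sum}, this is at most $\|f-u\|+\|\hS f-v\|$.
\end{proof}

The next lemma is where the order of $\Z$ is used.

\begin{lem}\label{lemCover}
If $|k|\le|l|<h$, then $\Omega_l\subset Y_k\cup S^{-1}Y_k$.
\end{lem}

\begin{proof}
For $x\in\Omega_l$, the points $x$ and $Sx$ lie in levels of $C$ whose indices differ by $|l|$. The set $C\setminus Y_k$ consists of $|k|$ consecutive levels, and any two of their indices differ by less than $|k|$. So it cannot contain both points.
\end{proof}

\section{Proof of the Main Theorem}\label{S:mainthm}

\begin{thm}\label{thmMain}
Let $T$ be a nonsingular rank-one transformation. For every $S\in C(T)$ there are integers $k_n$ such that $T^{k_n}\to S$ in the weak topology.
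\end{thm}

\begin{proof}
Fix a nonempty finite set $F$ of unit vectors in $L^1$ and $0<\delta<1$. Since $L^1$ is separable, it is enough to find $k$ with $\|\hT^kf-\hS f\|\le8\delta$ for all $f\in F$. Put $F'=F\cup\hS F$.

We apply Section~\ref{S:prelim} to the column $C_n$. An integer $k$ with $a_k>0$ is called \emph{good} if the number $c_k=b_k/a_k$ satisfies
\begin{equation}\label{E:good}
\big\|1_{Y_{-k}}(\hT^kf-c_k\hS f)\big\|\le\delta\qquad\text{for all }f\in F',
\end{equation}
and \emph{bad} otherwise. If $a_k=0$, then $\Omega_k$ is null. By Proposition~\ref{propKey} and \eqref{E:approx},
\[\sum_{k\text{ bad}}a_k\le\frac2\delta\sum_{f\in F'}\big(\|f-E_nf\|+\|\hS f-E_n\hS f\|\big)\longrightarrow0\qquad(n\to\infty).\]

Let $G$ be the union of the $\Omega_k$ over all good $k$. Its complement is covered by $X\setminus C_n$, by $X\setminus S^{-1}C_n$, and by the $\Omega_k$ with $k$ bad. For $g\in L^1$, the function $E_ng$ vanishes outside $C_n$, and $\|1_{\Omega_k}E_ng\|\le a_k\|g\|$. Also $\|1_{X\setminus S^{-1}C_n}g\|=\|1_{X\setminus C_n}\hS g\|$. Therefore
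\[\|1_{X\setminus G}\,g\|\le2\|g-E_ng\|+\|\hS g-E_n\hS g\|+\|g\|\sum_{k\text{ bad}}a_k\longrightarrow0.\]
Fix $n$ so large that
\begin{equation}\label{E:G}
\|1_{X\setminus G}\,g\|\le\delta\qquad\text{for all }g\in F'.
\end{equation}
In particular, good integers exist.

Let $k$ be a good integer of least absolute value, and put $c=c_k$ and
\[Z=Y_{-k}\cup S^{-1}Y_{-k},\qquad\text{so that}\qquad T^{-k}Z=Y_k\cup S^{-1}Y_k.\]
By Lemma~\ref{lemCover}, applied to $-k$ and to $k$, both $Z$ and $T^{-k}Z$ contain $G$. For $f\in F$, \eqref{E:G} now gives
\begin{equation}\label{E:outside}
\|1_{X\setminus Z}\,\hS f\|\le\delta,\qquad\|1_{X\setminus Z}\,\hT^kf\|=\|1_{X\setminus T^{-k}Z}\,f\|\le\delta.
\end{equation}

Next we estimate $\hT^kf-c\hS f$ on $Z$. On $Y_{-k}$ its norm is at most $\delta$ by \eqref{E:good}. On $S^{-1}Y_{-k}$ we apply the isometry $\hS$, which commutes with $\hT$, and use \eqref{E:good} for $\hS f\in F'$:
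\[\big\|1_{S^{-1}Y_{-k}}(\hT^kf-c\hS f)\big\|=\big\|1_{Y_{-k}}\big(\hT^k(\hS f)-c\hS(\hS f)\big)\big\|\le\delta.\]
Put $w=1_Z\hS f$. These two estimates and \eqref{E:outside} give
\[\|\hT^kf-cw\|\le3\delta,\qquad\|w-\hS f\|\le\delta.\]
Both $\hT^kf$ and $\hS f$ have norm $1$. So $c\|w\|$ is within $3\delta$ of $1$, and $\|w\|$ is within $\delta$ of $1$. Hence $\|cw-w\|=|c-1|\,\|w\|\le4\delta$, and
\[\|\hT^kf-\hS f\|\le3\delta+4\delta+\delta=8\delta.\qedhere\]
\end{proof}

\begin{cor}\label{corMain}
Let $T$ be a nonsingular rank-one transformation.
\begin{enumerate}
\item $C(T)$ is the weak closure of the powers of $T$. In particular, it is abelian.
\item $C(T)$ is trivial if $T$ is not rigid, and uncountable if $T$ is rigid.
\item If $T$ preserves $\mu$, then so does every $S\in C(T)$, and there are integers $k_n$ with $\mu(T^{k_n}A\triangle SA)\to0$ for all $A$ of finite measure.
\end{enumerate}
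\end{cor}

\begin{proof}
Centralizers in a topological group are closed, so (1) follows from the theorem.

Suppose that $T^{k_n}\to S$ and $S$ is not a power of $T$. We may take the $k_n$ distinct, and then $T^{k_{n+1}-k_n}\to\Id$, so $T$ is rigid. Conversely, if $T$ is rigid, then the Polish group $C(T)$ has no isolated points, and it is uncountable by Baire's theorem. This proves (2).

In (3), $\hS1_A$ is the limit of the functions $1_{T^{k_n}A}$, so it is an indicator function. Its support is $SA$ and its integral is $\mu(A)$.
\end{proof}

\begin{rmk}
By Corollary~\ref{corMain}, all the examples of Section~\ref{S:ex} have trivial centralizer. In particular, the first and third conditions in \eqref{E:pb} suffice. Thus there is no transformation of the kind considered in \cite[Remark~3.5]{GKSXZ}.
\end{rmk}

\begin{rmk}
The proof of Theorem~\ref{thmMain} works with one column at a time. So it also applies when $C_n$ is a column for a transformation $T_n$ depending on $n$, provided that \eqref{E:approx} holds and $S$ commutes with every $T_n$. It then shows that $S$ is a weak limit of powers of the $T_n$. Rank-one flows are defined in \cite{JRR12} by such columns, with each $T_n$ an element of the flow. The Weak Closure Theorem therefore holds for infinite measure-preserving rank-one flows as well.
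\end{rmk}

\section{Commuting maps that are not invertible}\label{S:noninv}

When $T$ preserves the measure, Theorem~\ref{thmMain} describes all commuting nonsingular maps, because of the following variant of a classical argument.

\begin{prop}\label{propCoal}
If $T$ is a measure-preserving rank-one transformation, then every nonsingular map $S$ that commutes with $T$ is invertible.
\end{prop}

\begin{proof}
Let $L$ be a level of a column $C$ with base $L_0$ and height $h$. The sets $T^{-j}S^{-1}L=S^{-1}T^{-j}L$, $0\le j<h$, are disjoint. Hence
\[\mu(C\cap S^{-1}L)=\sum_{j<h}\mu(L_0\cap T^{-j}S^{-1}L)\le\mu(L_0)=\mu(L).\]
Given $A$ of finite measure, take $A_n$ as in Definition~\ref{defRank}. Then $\mu(C_n\cap S^{-1}A_n)\le\mu(A_n)$. Along a subsequence, $1_{A_n}\to1_A$ and $1_{C_n}\to1$ a.e., so Fatou's lemma gives $\mu(S^{-1}A)\le\mu(A)$. By ergodicity, $\mu\circ S^{-1}=c\mu$ for some $0<c\le1$.

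Thus $f\mapsto c^{-1/2}f\circ S$ is an isometry of $L^2(\mu)$ that commutes with the Koopman operator of $T$. The latter has simple spectrum, because the cyclic subspaces generated by the bases of the columns approximate every vector (see \cite{Na98}). Every operator commuting with it is therefore normal, and a normal isometry is onto. So $S^{-1}\mathcal B=\mathcal B$, and $S$ is invertible.
\end{proof}

This does not extend to the nonsingular case, so the invertibility of $S$ in Theorem~\ref{thmMain} cannot be omitted.

\begin{thm}\label{thmNoncoal}
There is a nonsingular rank-one transformation that commutes with a non-invertible nonsingular map.
\end{thm}

Each stage of the construction is supplied by the next lemma. The device in its proof, storing a value once for each subset of a given size, resembles replicated secret sharing \cite{ISN}. Distances between probability measures are total variation distances $\sup_A|\nu(A)-\nu'(A)|$.

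\begin{lem}\label{lemForget}
Let $\alpha$ be a finitely supported probability measure on $\N$, let $H\ge1$ be an integer, and let $\eps>0$. There are finitely supported probability measures $p$ and $\alpha'$ on $\N$, and a map $\omega\colon\supp p\to\supp\alpha$, such that:
\begin{enumerate}
\item $0\in\supp p$, distinct points of $\supp p$ are at least $H$ apart, and $\max p\le1/2$;
\item if $d$ and $k$ are independent with laws $p$ and $\alpha'$, then the law of the pair $(\omega(d),\,d+k-\omega(d))$ is within $\eps$ of $\alpha\otimes p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b=\max\supp\alpha$. We shall choose large integers $M$, $Q\ge M$ and $\Lambda>b$, in this order. Let $\mathcal A$ be the family of subsets of $\{1,\dots,Q\}$ with at most $M$ elements. We define a random walk $g_0,\dots,g_M$ in $\Z^{\mathcal A}$.

Take independent $z_0,\dots,z_M$ with law $\alpha$, and put $g_0(A)=z_{|A|}$. The steps $e_j=g_j-g_{j-1}$ are independent of each other and of $g_0$. To form $e_j$, choose $i_j$ uniformly in $\{1,\dots,Q\}$. Put $e_j(A)=0$ if $i_j\in A$, and choose the other coordinates independently and uniformly in $[\Lambda,2\Lambda)$.

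If $A$ contains $i_1,\dots,i_j$, then $g_j(A)=z_{|A|}<\Lambda$. Otherwise $g_j(A)\ge\Lambda$. So $g_j$ determines the number $u$ of distinct indices among $i_1,\dots,i_j$, and it determines $z_u,\dots,z_M$. Hence the formulas
\[\omega(g_j)=z_u,\qquad\beta(g_j)=z_u+\dots+z_M\]
define functions on the finite set $\Gamma$ of all possible values of $g_0,\dots,g_M$.

Choose a homomorphism $\Phi\colon\Z^{\mathcal A}\to(H+(M+1)b)\Z$ that has positive coefficients and is injective on $\Gamma$, and put $\psi=\Phi+\beta$ on $\Gamma$. Since $0\le\beta\le(M+1)b$, distinct points of $\Gamma$ have images at least $H$ apart. We may thus regard $\omega$ as a function of $\psi(g)$.

Let $J$ be uniform on $[0,M)$ and independent of the walk. Let $p$ and $\alpha'$ be the laws of the independent variables
\[d=\psi(g_J),\qquad k=\Phi(e_{J+1}).\]
The coordinate $A=\emptyset$ shows that $\max p\le1/M+1/\Lambda$. Translating $p$ and $\omega$ does not affect (2), so we can arrange that $\min\supp p=0$. This gives (1).

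Outside an event of probability at most $M^2/Q$, the indices $i_1,\dots,i_M$ are distinct, and then
\[(\omega(d),\,d+k-\omega(d))=(z_J,\psi(g_{J+1})).\]
Define $g^*$ in the same way as $g_{J+1}$, but with $z_J$ replaced by an independent copy. Then $g^*$ is independent of $z_J$ and has the law of $g_{J+1}$, which is within $1/M$ of the law of $g_J$.

Finally, condition on $J$, on distinct indices $i_1,\dots,i_M$, and on $z_0,\dots,z_M$ and the copy. The vectors $g^*$ and $g_{J+1}$ then differ by a fixed vector, whose entries are at most $b$ in absolute value and vanish unless $|A|=J$. A set with $J$ elements cannot contain all of $i_1,\dots,i_{J+1}$, so each such coordinate has received its own independent uniform summand. The two conditional laws are therefore within $|\mathcal A|b/\Lambda$ of each other.

Altogether, the distance in (2) is at most $2M^2/Q+|\mathcal A|b/\Lambda+1/M$. This is less than $\eps$ for suitable $M$, $Q$ and $\Lambda$.
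\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmNoncoal}]
Let $h_0=2$, and let $\alpha_0$ be uniform on $\{0,1\}$. Given $h_n$ and $\alpha_n$, apply Lemma~\ref{lemForget} with $H=h_n$ and $\eps=2^{-n-4}$ to obtain $p_n$, $\alpha_{n+1}$ and $\omega_n$. Put
\[P_n=\supp p_n,\qquad h_{n+1}=\max P_n+h_n+\max\supp\alpha_{n+1}.\]
These data define a cutting and stacking construction as in \S\ref{SS:cut}, and we let $T$ be the resulting transformation. In terms of the digits of a point, put
\[k_n=\omega_n(d_n),\qquad d_n'=d_n+k_{n+1}-k_n.\]

Let $\nu_m=\bigotimes_{n\ge m}p_n$ and $\delta_m=2^{-m-3}$. We claim that, when the digits have law $\nu_m$,
\begin{equation}\label{E:law}
\text{the law of }(k_m,d'_m,d'_{m+1},\dots)\text{ is within }\delta_m\text{ of }\alpha_m\otimes\nu_m.
\end{equation}
Indeed, fix $N\ge m$. The law of $k_{N+1}$ is within $2^{-N-5}$ of $\alpha_{N+1}$, and $d_n$ is independent of $(k_{n+1},d'_{n+1},\dots,d'_N)$. By Lemma~\ref{lemForget}(2) and downward induction on $n$, the law of $(k_n,d'_n,\dots,d'_N)$ is within $\sum_{l=n}^{N+1}2^{-l-4}$ of $\alpha_n\otimes p_n\otimes\dots\otimes p_N$. Letting $N\to\infty$ proves \eqref{E:law}.

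It follows that a.e.\ $x$ has $d'_n\in P_n$ for all large $n$. By the choice of the heights, we also have $0\le j_n+k_n<h_n$ for all large $n$. For large $m$, let $Sx$ be the point of $C_m$ with coordinates
\[(j_m+k_m,\,d'_m,\,d'_{m+1},\dots).\]
This does not depend on $m$, since $j_m+k_m+d'_m=j_{m+1}+k_{m+1}$. For large $m$, applying $T$ adds $1$ to $j_m$ and leaves $d_m,d_{m+1},\dots$ unchanged. So $ST=TS$.

We show that $S$ is nonsingular. Every null set lies in a $T$-invariant null set $A$. Within $C_m$, membership in $A$ is a $\nu_m$-null condition on the digits $d_m,d_{m+1},\dots$. If $L$ is a level of $C_l$, then \eqref{E:law} gives $\mu(L\cap S^{-1}A)\le\delta_m\mu(L)$ for every $m>l$. Hence $\mu\circ S^{-1}\ll\mu$. The measure $\mu\circ S^{-1}$ is quasi-invariant under the ergodic transformation $T$, so it has the same null sets as $\mu$.

Suppose now that $S$ is invertible. For $i=0,1$, let $F_i$ be the set of $x\in B_0$ such that $k_0=i$ and $d'_n\in P_n$ for all $n\ge0$. The sets $TF_0$ and $F_1$ lie in different levels of $C_0$, so their images under $S$ are disjoint. On the other hand, $STx$ for $x\in F_0$ and $Sx$ for $x\in F_1$ both have the coordinates $(1,d')$, where $d'=(d'_0,d'_1,\dots)$. So there is a measurable set $W$ of sequences such that $d'\in W$ a.e.\ on $F_0$ and $d'\notin W$ a.e.\ on $F_1$. The event
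\[\{k_0=0,\ d'\in W\}\cup\{k_0=1,\ d'\notin W\}\]
then contains $F_0\cup F_1$, which has relative measure at least $1-\delta_0=7/8$ in $B_0$. Under $\alpha_0\otimes\nu_0$ this event has probability $1/2$. This contradicts \eqref{E:law}.
\end{proof}

\section{Non-rigid transformations isomorphic to their inverse}\label{S:isoinv}

In this section $T$ is a non-rigid transformation given by a measure-preserving cutting and stacking construction, with $r_n\le R$ for all $n$. The measure may be finite or infinite, and the spacers are arbitrary.

\begin{thm}\label{thmInv}
The transformation $T$ is isomorphic to $T^{-1}$ if and only if, for all large $n$,
\[s_n(i)=s_n(r_n-2-i)\qquad(0\le i\le r_n-2).\]
\end{thm}

We deduce this from a uniqueness property of the columns. Write $L_{n,j}$ for the levels of $C_n$.

\begin{prop}\label{propUnique}
Let $C'_n$ be a second sequence of columns for $T$ as in Definition~\ref{defRank}, with levels $L'_{n,j}$. Suppose that $C'_n$ has height $h_n$, that $\mu(L'_{n,0})=\mu(L_{n,0})$, and that there are sets $P'_n$ with $L'_{n,j}=\bigcup_{y\in P'_n}L'_{n+1,j+y}$ for all $j$. Then $P'_n$ is a translate of $P_n$ for all large $n$.
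\end{prop}

\begin{proof}
There are $n_0$ and $\eta>0$ such that $B=B_{n_0}$ satisfies $\mu(T^dB\triangle B)\ge\eta\mu(B)$ for all integers $d\ne0$. Otherwise we could choose $t_n\ne0$ with $\mu(T^{t_n}B_n\triangle B_n)\le\mu(B_n)/n$. The same relative bound would hold for all unions of levels of $C_n$, and $T$ would be rigid.

Scale $\mu$ so that $\mu(B)=1$. For $n\ge n_0$, write $B=\bigcup_{j\in D_n}L_{n,j}$ and $N_n=|D_n|$. The levels of $C_n$ and $C'_n$ have measure $1/N_n$, and $D_{n+1}=D_n+P_n$. Since $\mu(T^dB\triangle B)\le|(D_n+d)\triangle D_n|/N_n$, we have
\begin{equation}\label{E:nonrigid}
|(D_n+d)\triangle D_n|\ge\eta N_n\qquad(d\ne0).
\end{equation}
Choose $A_n\subset[0,h_n)$ so that $\eps_n=\mu\big(B\triangle\bigcup_{j\in A_n}L'_{n,j}\big)\to0$.

For finite sets of integers depending on $n$, write $U\approx V$ if $|U\triangle V|=o(N_n)$. We have $|A_n|=N_n+o(N_n)$. Because the cuts are bounded, for each fixed $q$ we also have
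\begin{equation}\label{E:An}
A_{n+q}\approx A_n+P'_n+\dots+P'_{n+q-1}.
\end{equation}
We use two elementary facts about initial segments. Both also hold for final segments.
\begin{itemize}
\item[(a)] If $U\approx V$, and $U_0\subset U$ and $V_0\subset V$ are initial segments whose sizes differ by $o(N_n)$, then $U_0\approx V_0$.
\item[(b)] If $U_0$ is an initial segment of $U$, then $|(U_0+d)\triangle U_0|\le|(U+d)\triangle U|$.
\end{itemize}
For (a), cut both sets at the last point of $U_0$. For (b), we may take $d>0$. The right side is twice the number of $x\in U$ with $x-d\notin U$, and for $x\in U_0$ this condition is the same as $x-d\notin U_0$.

\begin{step}\label{step1}
\emph{For all large $m$ there is $k$ such that the interval $I_k=[0,h_m)\cap[-k,h_m-k)$ satisfies}
\[|D_m\cap I_k|\ge N_m/3,\qquad|(D_m\triangle(A_m-k))\cap I_k|=o(N_m).\]
As in Section~\ref{S:prelim}, the number $a_k=N_m\,\mu(L_{m,j}\cap L'_{m,j+k})$ does not depend on $j\in I_k$. Taking $j=0$ for $k\ge0$ and $j=h_m-1$ for $k<0$ shows that $\sum_ka_k\le2$. The definition of $\eps_m$ gives
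\[\sum_ka_k|D_m\cap I_k|\ge(1-\eps_m)N_m,\qquad\sum_ka_k\,|(D_m\triangle(A_m-k))\cap I_k|\le\eps_mN_m.\]
By the first inequality, the $k$ with $|D_m\cap I_k|\ge N_m/3$ have total weight at least $1/3-\eps_m$. By the second, one of them has the required property.
\end{step}

\begin{step}
\emph{There are integers $t_n$ with $A_n\approx D_n+t_n$.}

Suppose not. Then there is $0<\gamma<1$ such that, for infinitely many $n$,
\begin{equation}\label{E:far}
|A_n\triangle(D_n+t)|\ge\gamma N_n\qquad\text{for all }t.
\end{equation}
We consider only large $n$ with this property. Fix $q\ge1$ with $2^{1-q}<\eta$, put $m=n+q+3$, and take $k$ from Step~\ref{step1}. Each copy of $C_{n+q}$ in $C_m$ holds at most $N_m/8$ points of $D_m$. If $I_k$ contained no whole copy, it would meet at most two, which is impossible. So $I_k$ contains the interval $J$ occupied by one such copy. Write
\[D_m\cap J=\bigcup_{i=1}^M(D_n+y_i),\qquad y_1<\dots<y_M,\qquad 2^q\le M\le R^q,\]
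where the intervals $J_i=[y_i,y_i+h_n)\subset J$ are disjoint. Put $U=P'_n+\dots+P'_{m-1}-k$. The intervals $[u,u+h_n)$, $u\in U$, are also disjoint. By Step~\ref{step1} and \eqref{E:An},
\begin{equation}\label{E:match}
D_m\cap J\approx(A_n+U)\cap J.
\end{equation}

Each $J_i$ meets at most two of the intervals $[u,u+h_n)$, one beginning at some $u_i\le y_i$ and one beginning at some $v_i>y_i$. Put $\alpha_i=|J_i\cap(A_n+u_i)|$ and $\beta_i=|J_i\cap(A_n+v_i)|$, with the value $0$ if the interval is absent. By \eqref{E:match}, $\alpha_i+\beta_i=N_n+o(N_n)$. If $\alpha_i\le\gamma N_n/3$, then
\[|(D_n+y_i)\triangle(A_n+v_i)|\le2\alpha_i+o(N_n)<\gamma N_n,\]
contrary to \eqref{E:far}. The same argument applies to $\beta_i$. So both numbers exceed $\gamma N_n/3$.

For $i<M$, the interval $[v_i,v_i+h_n)$ begins in $J_i$ and ends before the end of $J_{i+1}$. The set $A_n+v_i$ has $|A_n|-\beta_i=\alpha_i+o(N_n)$ points outside $J_i$. By \eqref{E:match}, all but $o(N_n)$ of them lie in $J_{i+1}$. Hence
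\[u_{i+1}=v_i,\qquad\alpha_{i+1}=\alpha_i+o(N_n).\]
Let $D^-$ consist of the first $\alpha_1$ points of $D_n$, and $A^+$ of the last $\alpha_1$ points of $A_n$. Put $D^+=D_n\setminus D^-$ and $A^-=A_n\setminus A^+$. By \eqref{E:match} and (a),
\begin{equation}\label{E:halves}
D^-+(y_i-u_i)\approx A^+,\qquad D^++(y_i-v_i)\approx A^-\qquad(1\le i\le M).
\end{equation}

Fix $\ell$ with $2^{-\ell}\le\gamma/4$. Both $D^-$ and $D^+$ have at least $\gamma N_n/4\ge N_{n-\ell}$ points. So a translate of $D_{n-\ell}$ is an initial segment of $D^-$, and another is a final segment of $D^+$. By (b) and \eqref{E:nonrigid},
\[|(D^\pm+d)\triangle D^\pm|\ge\eta R^{-\ell}N_n\qquad(d\ne0).\]
Together with \eqref{E:halves}, this shows that neither $y_i-u_i$ nor $y_i-v_i$ depends on $i$. Therefore
\[y_{i+1}-y_i=(y_{i+1}-u_{i+1})-(y_i-v_i)\]
is a constant $g>0$. Since $D_m\cap J$ is a translate of $D_{n+q}$, we get
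\[|(D_{n+q}+g)\triangle D_{n+q}|\le2N_n\le2^{1-q}N_{n+q}<\eta N_{n+q}.\]
This contradicts \eqref{E:nonrigid}.
\end{step}

\begin{step}
By the previous step and \eqref{E:An},
\[D_n+P_n+t_{n+1}\approx A_{n+1}\approx A_n+P'_n\approx D_n+P'_n+t_n.\]
The first and the last set each consist of $r_n$ translates of $D_n$, lying in disjoint intervals. By (a), the $i$th translate in one is $\approx$ the $i$th translate in the other. By \eqref{E:nonrigid}, they coincide for large $n$. Thus $P_n+t_{n+1}=P'_n+t_n$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmInv}]
The consecutive differences of $P_n$ are the numbers $h_n+s_n(i)$, $0\le i\le r_n-2$. So the condition of the theorem says that $-P_n$ is a translate of $P_n$ for all large $n$.

Suppose that this holds for $n\ge N$. The map
\[\phi(j_N,d_N,d_{N+1},\dots)=(h_N-1-j_N,\ \max P_N-d_N,\ \max P_{N+1}-d_{N+1},\dots)\]
is a measure-preserving involution of $C_N$. If $x$ and $T^ax$ lie in $C_N$, then $\phi T^ax=T^{-a}\phi x$. Hence $\phi$ extends to an isomorphism between $T$ and $T^{-1}$.

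Conversely, let $\phi$ be a transformation with $\phi T=T^{-1}\phi$. By ergodicity, $\phi$ multiplies $\mu$ by a constant. Since $\phi^2\in C(T)$ preserves $\mu$ by Corollary~\ref{corMain}, this constant is $1$. The sets $L'_{n,j}=\phi(L_{n,h_n-1-j})$ then form columns for $T$ that satisfy the hypotheses of Proposition~\ref{propUnique}, with $P'_n=h_{n+1}-h_n-P_n$. So $-P_n$ is a translate of $P_n$ for all large $n$.
\end{proof}

\end{document}
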